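\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
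\newcommand{\Res}{\operatorname{Res}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title[Uniform-in-time limit of the R-VMB system]{Uniform-in-time Euler-Maxwell limit for the relativistic Vlasov-Maxwell-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20; 76Y05; 35B40}
\keywords{Hilbert expansion; Relativistic Vlasov-Maxwell-Boltzmann system; Euler-Maxwell limit; Space-time resonances}

\begin{document}

\begin{abstract}
We study the relativistic Vlasov-Maxwell-Boltzmann system for electrons in a uniform ion background, with Knudsen number $\e$. For small irrotational and isentropic fluid data whose size does not depend on $\e$, we prove that the kinetic solution exists for all time. After the initial layer it stays within $O(\e)$ of the relativistic Euler-Maxwell flow in $L^\infty$, uniformly in time, and this rate is optimal. In Sobolev norms the limit holds up to time $T_\e$ if and only if $\e T_\e\to0$, and the Hilbert expansion is valid to any prescribed order up to time $\e^{-1+\vartheta}$, for any prescribed $\vartheta>0$. The proof combines dispersive estimates for a weakly damped Euler-Maxwell system with a global energy estimate for the kinetic remainder.
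\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relativistic Vlasov-Maxwell-Boltzmann system}
When the ions of a dilute plasma form a fixed uniform background, the electrons are described by a density $F^\e(t,x,p)$, $x,p\in\R^3$, which is transported by its own electromagnetic field and relaxed by collisions. With all physical constants equal to one, the system reads
\begin{equation}\label{vmb}
\begin{aligned}
&\partial_tF^\e+\hat p\cdot\nabla_xF^\e-(E^\e+\hat p\times B^\e)\cdot\nabla_pF^\e=\e^{-1}Q(F^\e,F^\e),\\
&\partial_tE^\e-\nabla_x\times B^\e=\int\hat pF^\e\,dp,\qquad \partial_tB^\e+\nabla_x\times E^\e=0,\\
&\nabla_x\cdot E^\e=1-\int F^\e\,dp,\qquad \nabla_x\cdot B^\e=0 .
\end{aligned}
\end{equation}
Here $\e$ is the Knudsen number, $p^0=\sqrt{1+|p|^2}$ and $\hat p=p/p^0$. As in \cite{GS,GX}, $Q$ is the hard ball collision operator
\[
Q(F,G)=\frac1{p^0}\iiint\frac{dq\,dq'\,dp'}{q^0q'^0p'^0}\,2(p^0q^0-p\cdot q+1)\,\delta^{(4)}\,[F(p')G(q')-F(p)G(q)],
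\]
where $\delta^{(4)}$ imposes $p+q=p'+q'$ and $p^0+q^0=p'^0+q'^0$. It vanishes on the Maxwellians
\[
M=\frac{n}{4\pi T_eK_2(1/T_e)}\exp\Big\{\frac{u\cdot p-u^0p^0}{T_e}\Big\},\qquad u^0=\sqrt{1+|u|^2}.
\]
With the enthalpy $h=K_3(1/T_e)/K_2(1/T_e)$ and the metric $g=\operatorname{diag}(-1,1,1,1)$, their moments are \cite[Proposition 3.3]{SS}
\begin{equation}\label{moments}
\int\frac{p^\alpha}{p^0}M\,dp=nu^\alpha,\qquad \int\frac{p^\alpha p^\beta}{p^0}M\,dp=nhu^\alpha u^\beta+nT_eg^{\alpha\beta}.
\end{equation}

Replacing $F^\e$ by $M$ in the conservation laws gives the relativistic Euler-Maxwell system. We consider its isentropic flows, for which $T_e=T_e(n)$ solves $d(nT_e)=n\,dh$ with $T_e(1)=1$. Let $h_0$ and $h_1$ be the values of $h$ and $dh/dn$ at $n=1$. Since the specific heat $dh/dT_e-1$ is positive, $h_1>0$. We take as unknown
\[
\phi=(\rho,v,E,B),\qquad 1+\rho=nu^0,\quad v=hu,
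\]
and regard $H=hu^0$ and $J=nu$ as functions of $(\rho,v)$. For irrotational flows the system becomes (see Appendix 2)
\begin{gather}
\begin{aligned}
&\partial_t\rho+\nabla\cdot J=0,&&\partial_tv+\nabla H+E=0,\\
&\partial_tE-\nabla\times B=J,\qquad&&\partial_tB+\nabla\times E=0,
\end{aligned}\label{em}\\
\rho=-\nabla\cdot E,\qquad B=\nabla\times v.\label{con}
\end{gather}
From $H^2=h^2+|v|^2$ we get, for the energy density $\mathcal H=(1+\rho)H-nT_e$,
\begin{equation}\label{thermo}
d(nT_e)=(1+\rho)\,dH-J\cdot dv,\qquad d\mathcal H=H\,d\rho+J\cdot dv .
\end{equation}
Thus \eqref{em} is symmetrized by $\mathbb S(\phi)=\operatorname{diag}(\mathcal H'',I_6)$, and $\mathcal H''(0)=\operatorname{diag}(h_1,h_0^{-1}I_3)$ is positive. We write $M[\phi]$ for the Maxwellian associated with $\phi$.

Small irrotational flows are global by Guo, Ionescu and Pausader \cite{GIP}. Guo and Xiao \cite{GX} derived them from \eqref{vmb} through a Hilbert expansion, for $0\le t\le\frac12|\ln\e|^{1/3}$. This leaves open whether the kinetic solution exists afterwards, and for how long it follows the fluid. We answer both questions. For well-prepared data, \eqref{vmb} has a global solution and
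\begin{equation}\label{limit}
\sup_{0\le t<\infty}\Big(\|F^\e-M[\phi]\|_\infty+\|E^\e-E\|_\infty+\|B^\e-B\|_\infty\Big)\le C\e ,
\end{equation}
while convergence in Sobolev norms holds exactly for $t=o(1/\e)$.

The strategy is as follows. Collisions damp the plasma waves at a rate $\e$, and the Hilbert expansion represents this damping by growing powers of $\e t$. We keep the damping in the leading term instead. The damped fluid system still disperses, uniformly in $\e$. It yields an approximate solution of \eqref{vmb} whose residual has time integral $O(\e)$ over $[0,\infty)$. A remainder of this size is controlled for all time by the viscous dissipation.

\subsection{Hilbert expansion and its damped version}
Let $\mu=M[0]$, $F=\mu+\sqrt\mu f$ and $X=(f,E,B)$. We identify $f$ with $(f,0,0)$. The evolution equations in \eqref{vmb} say that the residual
\begin{equation}\label{res}
\Res[X]=\partial_tX+\cA X-\cV[X]f+\e^{-1}\big(Lf-\Gamma(f,f)\big)
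\end{equation}
vanishes. Here $\jb{\cdot,\cdot}$ is the inner product of $L^2_p$, and
\begin{align*}
\cA X&=\big(\hat p\cdot\nabla_xf+E\cdot\hat p\sqrt\mu,\ -\nabla\times B-\jb{f,\hat p\sqrt\mu},\ \nabla\times E\big),\\
\cV[X]g&=(E+\hat p\times B)\cdot\nabla_pg-\tfrac12E\cdot\hat p\,g,\\
\Gamma(f,g)&=\tfrac12\mu^{-1/2}\big[Q(\sqrt\mu f,\sqrt\mu g)+Q(\sqrt\mu g,\sqrt\mu f)\big],\qquad L=-2\Gamma(\sqrt\mu,\cdot).
\end{align*}
The operator $\cA$ is skew-adjoint. The Gauss laws are $\nabla\cdot E=-\jb{f,\sqrt\mu}$ and $\nabla\cdot B=0$. The operator $L$ is self-adjoint with kernel $\cN=\operatorname{span}\{1,p,p^0\}\sqrt\mu$, and $\Gamma$ takes values in $\cN^\perp$. Let $\bP$ be the orthogonal projection onto $\cN$, extended by the identity on $(E,B)$.

We use three estimates of Guo and Strain \cite[Theorem 2 and Section 4, in particular Propositions 7 and 8]{GS}. For $k\ge0$, $|\beta|\ge1$ and $\kappa>0$,
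\begin{equation}\label{coll}
\begin{gathered}
|\Gamma(f,g)|_{H^k_p}\lesssim\sum_{i+j\le k}|f|_{H^i_p}|g|_{H^j_p},\qquad \jb{Lg,g}\ge c|(I-\bP)g|^2,\\
\jb{\partial_p^\beta Lg,\partial_p^\beta g}\ge c|\partial_p^\beta g|^2-\kappa|g|^2_{H^{|\beta|}_p}-C_\kappa|g|^2 .
\end{gathered}
\end{equation}
The two-species operators of \cite{GS} reduce to ours, up to a constant factor, on pairs $(f,f)$. By \eqref{coll}, $L$ is coercive on $\cN^\perp\cap H^k_p$ for an equivalent inner product. On this space $L^{-1}$ is therefore bounded, and $e^{-\tau L}$ decays exponentially.

For small $\pi\in\cN$, let $\mu+\sqrt\mu\,m(\pi)$ be the Maxwellian with $\bP m(\pi)=\pi$. The map $m$ is smooth with values in every $H^k_p$, and $m'(0)=I$. Differentiating $Lm=\Gamma(m,m)$ gives
\begin{equation}\label{kernel}
L_\pi m'(\pi)=0,\qquad L_\pi=L-2\Gamma(m(\pi),\cdot).
\end{equation}
For $w=(\pi,E,B)$ put $\bfm(w)=(m(\pi),E,B)$. We also put
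\[
\bX[\phi]=\big(\mu^{-1/2}(M[\phi]-\mu),E,B\big),\qquad \Psi(\phi)=\bP\bX[\phi],\qquad \iota=\Psi'(0).
\]
Then $\iota\phi=((\sa_0\rho+h_0^{-1}v\cdot p+\sfc_0\rho p^0)\sqrt\mu,E,B)$ for some constants $\sa_0,\sfc_0$.

The Hilbert expansion is
\begin{equation}\label{hilbert}
X^\e=\sum_{n=0}^{n_*}\e^nX_n+\e^kX^\e_R,\qquad X_0=\bX[\phi],
\end{equation}
where $\sum\e^nX_n$ solves $\Res=0$ as a formal series. The coefficients are determined by the initial values $\bP X_n(0)$, which we take to satisfy the Gauss laws.

We now introduce the damping. Put $\cA_0=\bP\cA\bP$, $\cT=(I-\bP)\cA\bP$ and $\cD=\cT^*L^{-1}\cT$. In Fourier variables, for $W=((\sa+\sfb\cdot p+\sfc p^0)\sqrt\mu,E,B)$,
\[
\cT W=(I-\bP)\big\{[(i\xi\sa+E)\cdot\hat p+i(\xi\cdot\hat p)(\sfb\cdot p)]\sqrt\mu\big\}.
\]
Since $L$ commutes with rotations and reflections,
\begin{equation}\label{visc}
\jb{\cD W,W}=\nu_0|i\xi\sa+E|^2+\nu_1|\xi|^2|\sfb|^2+\nu_2|\xi\cdot\sfb|^2\approx|\cT W|^2 .
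\end{equation}
The constants $\nu_0$, $\nu_1$ and $\nu_1+\nu_2$ are positive, because $\hat p_1$, $\hat p_1p_2$ and $\hat p_1p_1$ are not collision invariants.

Write \eqref{em} as $\partial_t\phi+A\phi=\cQ(\phi)$, where $A$ is linear and $\cQ$ is at least quadratic. Let $\Pi_1\phi$ consist of $\rho$ and the curl-free parts of $v$ and $E$, and let $\Pi_2=I-\Pi_1$. If \eqref{con} holds, then $A^2\Pi_j\phi=-\Lambda_j^2\Pi_j\phi$, with
\[
\Lambda_j(\xi)=\sqrt{\omega^2+c_j^2|\xi|^2},\qquad \omega^2=1/h_0,\quad c_1^2=h_1/h_0,\quad c_2=1 .
\]
The damping rates of the two families of waves turn out to be $\e d_1$ and $\e d_2$, where
\begin{equation}\label{dj}
d_1=\frac{\nu_0(1+\sa_0|\xi|^2)^2}{2h_0\Lambda_1^2}+\frac{(\nu_1+\nu_2)|\xi|^2}{2h_0},\qquad d_2=\frac{\nu_0}2+\frac{\nu_1|\xi|^2}{2h_0^2\Lambda_2^2}.
\end{equation}
Fix a smooth nondecreasing function $\Upsilon$ with $\Upsilon(y)=y$ for $y\le1$ and $\Upsilon$ constant for $y\ge2$. For $z\ge0$ and $R\ge1$ with $zR\le1$, the damped Euler-Maxwell system is
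\begin{equation}\label{dem}
\partial_t\phi+A\phi+G_{z,R}\phi=\cQ(\phi),\qquad G_{z,R}=\gamma_1\Pi_1+\gamma_2\Pi_2,\quad \gamma_j=zR\,\Upsilon(d_j/R).
\end{equation}
It preserves \eqref{con}. Given $\phi_0$, we denote its solution by $\phi_{z,R}$ and set $\phi^\e=\phi_{\e,1/\e}$. The solution of \eqref{em} corresponds to $z=0$.

\subsection{Notations}
Constants $c,C$, and those implied in $\lesssim$ and $\approx$, never depend on $\e,\delta,t,z$ or $R$. We write $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_{H^k}$ for norms in all the variables present, $(\cdot,\cdot)$ for the $L^2$ inner product, and $|\cdot|$ for the norm of $L^2_p$. Further, $\jb x=(1+|x|^2)^{1/2}$ and
\[
\|f\|_{k,\infty}=\sum_{|\alpha|+|\beta|\le k}\|\partial_x^\alpha\partial_p^\beta f\|_{L^\infty_xL^2_p},\qquad \|\phi\|_{(k)}=\sum_{|\alpha|\le k}\|\cZ^\alpha\phi\| .
\]
Here $\cZ^\alpha$ is any product of $|\alpha|$ fields among $\nabla_x$ and $\Omega=x\times\nabla_x$. We fix a radial cutoff $\chi$, equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$, and denote by $P_r$ the Fourier multiplier $\chi(\xi/r)$.

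\subsection{Main results}
Throughout, the fluid datum $\phi_0$ satisfies \eqref{con} and
\begin{equation}\label{data}
\|\phi_0\|_{(N)}+\|\jb x^2\phi_0\|\le\delta .
\end{equation}

\begin{theorem}\label{main}
Let $\ell\ge4$. There are $N$ and $\delta_0,\e_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $0<\e\le\e_0$. Assume \eqref{data}. Let $X^\e(0)$ satisfy the Gauss laws and
\[
\|X^\e(0)-\bX[\phi_0]-g_0\|_{H^{\ell+1}}\le\delta\e,\qquad\text{where}\quad \bP g_0=0,\quad\|g_0\|_{H^{\ell+2}}\le\delta .
\]
Then \eqref{vmb} has a unique global solution $X^\e\in C([0,\infty);H^{\ell+1})$, and $F^\e\ge0$ if this holds initially. Let $\phi$ solve \eqref{em}, and put $\mathsf e(t)=\delta\e+\|g_0\|_{H^{\ell+2}}e^{-ct/\e}$. For all $t\ge0$,
\begin{align}
\|X^\e-\bX[\phi^\e]\|_{H^\ell}&\le C\mathsf e(t),\label{m1}\\
\|X^\e-\bX[\phi]\|_{W^{\ell-4,\infty}}&\le C\mathsf e(t),\label{m2}\\
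\|X^\e-\bX[\phi]\|_{H^\ell}&\le C\delta\min\{1,\e t\}+C\mathsf e(t),\label{m3}\\
\|X^\e-\bX[\phi]\|&\ge c\|\phi_0\|\min\{1,\e t\}-C\mathsf e(t).\label{m4}
\end{align}
If $\phi_0\ne0$ is independent of $\e$, the rate in \eqref{m2} is optimal:
\begin{equation}\label{m5}
\liminf_{\e\to0}\ \e^{-1}\sup_{1\le t\le2}\|X^\e-\bX[\phi]\|_\infty>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $\ell\ge4$, $k\ge1$, $0<\vartheta<1$ and $n_*\ge2(k+2)/\vartheta$. There are $N$ and $\delta_0,\e_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $0<\e\le\e_0$. Assume \eqref{data} and $\|\bP X_n(0)\|_{H^N}\le\delta$ for $1\le n\le n_*$. Let $X^\e_R(0)$ satisfy the Gauss laws and $\e^{k-1}\|X^\e_R(0)\|_{H^{\ell+1}}\le\delta$. Then the terms of \eqref{hilbert} satisfy
\[
\|X_n(t)\|_{H^\ell}\lesssim\delta\jb t^{n(1+\vartheta/2)},\qquad \sup_{0\le t\le\e^{-1+\vartheta}}\|X^\e_R(t)\|_{H^\ell}\lesssim\|X^\e_R(0)\|_{H^{\ell+1}}+\delta .
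\]
\end{theorem}

\begin{remark}
For $g_0=0$, \eqref{m2} gives \eqref{limit}. If moreover $\phi_0\neq0$ is fixed, \eqref{m3} and \eqref{m4} show that $\sup_{t\le T_\e}\|X^\e-\bX[\phi]\|_{H^\ell}\to0$ if and only if $\e T_\e\to0$. At times of order $1/\e$ the correction to $X_0$ is no longer small. Hence the time $1/\e$ approached in Theorem \ref{main2} is the limit of validity of \eqref{hilbert} as an asymptotic expansion in $H^\ell$. We do not treat the endpoint $\vartheta=0$ at higher orders.
\end{remark}

\begin{remark}
Condition \eqref{data} holds for small multiples of any Schwartz data $(v_0,E_0)$. It requires angular derivatives, which \cite{GIP,GX} do not, and our kinetic data are smoother than those of \cite{GX}. On the other hand, the non-equilibrium part $g_0$ need not tend to zero with $\e$. The initial vorticity $B-\nabla\times v$ and the initial variation of entropy may be of size $\delta\e$.
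\end{remark}

The division into a damped irrotational flow and a remainder of size $\e$ is due to Rousset and Sun \cite{RS}, who used it for the Navier-Stokes-Poisson system. In our problem the remainder is kinetic, and the magnetic field brings a second wave speed. The second speed creates resonances, so that the normal form argument of \cite{RS} is not enough.

In Section \ref{s2} we estimate the remainder. We use the macro-micro decomposition around a local Maxwellian \cite{LYY}, a weight $\e^2$ on the highest derivatives as in \cite{DYY}, and interaction functionals in the spirit of \cite{Duan,Guo}. Thanks to \eqref{coll}, neither characteristics nor a representation formula for the fields is needed.

In Section \ref{s3} we prove that solutions of \eqref{dem} decay at an integrable rate, uniformly in the damping. For $z=0$ such decay is known from \cite{GIP}, but we need a proof that tolerates the damping. We follow the space-time resonance method \cite{GM,IP} and use rotation fields as in \cite{Deng,DIP,IL}. The argument is short because all resonant interactions produce outgoing waves. These are negligible in $|x|\le c_0t$, and angular regularity gives the decay in $|x|\ge c_0t$.

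In Section \ref{s4} we treat the damping parameter as an extra space variable. Interpolation then turns the decay into the optimal rate in \eqref{m2}. The theorems are proved in Section \ref{s5}. The Appendix contains the linear estimates, the approximate solution, and the bounds for the Hilbert coefficients.

We end with related work. The Hilbert expansion for the Boltzmann equation was justified locally in time by Caflisch \cite{Caf}, and in the relativistic case by Speck and Strain \cite{SS}. For the Vlasov-Poisson-Boltzmann system, Guo and Jang \cite{GJ} reached times $\e^{-m}$ with $m<1/2$. For the relativistic Vlasov-Maxwell-Landau system, Ouyang, Wu and Xiao \cite{OWX} reached $\e^{-1/3}$. Duan, Yang and Yu \cite{DYY} obtained the non-relativistic Euler-Maxwell limit on an almost global time interval. See also \cite{LLXZ} for non-relativistic Hilbert expansions, \cite{LW,YZW} for ions, and \cite{WXZ} for a combined Newtonian limit of \eqref{vmb} on finite intervals. For fixed $\e$, global solutions near equilibrium were constructed in \cite{Guo,GS}, under a smallness condition that is not uniform in $\e$. We know of no earlier compressible limit of these kinetic systems that is uniform on $[0,\infty)$.

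\section{$H^\ell$ estimate for the remainder}\label{s2}

In this section we show that an approximate solution whose $L^\infty$ norm is integrable in time stays close to an exact solution. Put $\nn{X}=\|X\|_{H^\ell}+\e\|X\|_{H^{\ell+1}}$.

\begin{proposition}\label{stab}
Let $\ell\ge4$, let $\delta$ and $\e$ be small, and let $0<\varrho\le\e$ and $0<T\le\infty$. Suppose that $X_a=\bfm(w_a)+y_1+y_2$ belongs to $C([0,T);H^{\ell+2})\cap C^1([0,T);H^{\ell+1})$ and satisfies the Gauss laws, and that $y_1,y_2$ have no field components. Suppose that, for some function $\lambda(t)$,
\begin{equation}\label{hyp}
\begin{gathered}
\int_0^T\lambda\,dt\le\delta,\qquad \e\lambda\le\delta,\qquad\|w_a\|_{H^{\ell+4}}\le\delta,\qquad\|\Res[X_a]\|_{H^{\ell+1}}\le\varrho\lambda,\\
\|w_a\|_{\ell+2,\infty}+\|\partial_tw_a\|_{\ell+1,\infty}\le\lambda,\qquad \|y_1\|_{\ell+2,\infty}+\|y_2\|_{H^{\ell+2}}\le\e\lambda .
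\end{gathered}
\end{equation}
If $X(0)$ satisfies the Gauss laws and $\|X(0)-X_a(0)\|_{H^{\ell+1}}\le\delta\varrho$, then the solution $X$ of \eqref{vmb} exists on $[0,T)$, and $\nn{X-X_a}\lesssim\delta\varrho$.
\end{proposition}

\begin{proof}
The map $\Gamma$ is bounded and bilinear on $H^{\ell+1}$, and the other terms in \eqref{res} form a symmetric hyperbolic system. So there is a unique local solution, which continues as long as its $H^{\ell+1}$ norm is bounded. The usual iteration, with the gain term as a source, shows that $F\ge0$ is preserved. Let $X_R=X-X_a=(f_R,E_R,B_R)$. We make the bootstrap assumption
\begin{equation}\label{boot}
\nn{X_R}\le\delta_1\varrho,\qquad \delta_1=C_*\delta\ll1,
\end{equation}
where $C_*$ is a large constant.

Let $\pi_a$ and $f_a$ be the kinetic components of $w_a$ and $X_a$. Write $m=m(\pi_a)$ and $\cJ=m'(\pi_a)-I$, which maps $\cN$ to $\cN^\perp$. We decompose
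\[
W=\bP X_R=(\pi,E_R,B_R),\qquad f_R=\pi+\cJ\pi+g,\qquad g\in\cN^\perp,
\]
and we set
\[
\fd=\|\nabla_x\pi\|_{H^\ell}+\|E_R\|_{H^\ell}+\e^{-1}\nn g,\qquad \fh=(\delta_1+\e)\e\fd^2+\delta_1\lambda\varrho^2 .
\]
The dissipation will be $\e\fd^2$, and errors of size $\fh$ will be acceptable. Since $\|\pi\|_{L^\infty_x}\lesssim\|\nabla_x\pi\|_{H^1}$,
\begin{equation}\label{dd}
\nn g\le\e\fd,\qquad \|\nabla_x(\cJ\pi)\|_{H^\ell}\lesssim\delta\fd,\qquad \|\nabla_xf_R\|_{H^\ell}\lesssim\fd .
\end{equation}

\emph{Step 1: The source terms.} By \eqref{kernel},
\begin{gather}
\partial_tX_R+\cA X_R+\e^{-1}Lg=\cV[X]f_R+\mathcal C+\Sigma,\label{Req}\\
\mathcal C=\e^{-1}\big[2\Gamma(m,g)+\Gamma(f_R,f_R)\big],\notag\\
\Sigma=\cV[X_R]f_a+2\e^{-1}\Gamma(y_1+y_2,f_R)-\Res[X_a].\notag
\end{gather}
In each Leibniz term of $\Gamma(f_R,f_R)$, bound the factor with fewer derivatives in $L^\infty_xL^2_p$ by the $H^1_xL^2_p$ norm of its gradient. This gives $\nn{\Gamma(f_R,f_R)}\lesssim\nn{f_R}\fd\le\delta_1\e\fd$. In $\bP\cV[X]f_R$ the derivative in $p$ can be moved onto the basis of $\cN$. Therefore
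\begin{equation}\label{src}
\begin{gathered}
\nn{\mathcal C}\lesssim\delta_1\fd,\qquad\nn\Sigma\lesssim\lambda\varrho,\\
\|\bP\cV[X_a]f_R\|_{H^\ell}\lesssim\lambda\varrho,\qquad\|\bP\cV[X_R]f_R\|_{H^\ell}\lesssim\delta_1\e\fd .
\end{gathered}
\end{equation}
Projecting \eqref{Req}, we get $\|\partial_t\pi\|_{H^\ell}\lesssim\fd+\lambda\varrho$. Next, $W+g=X_R-\cJ\pi$ solves
\begin{equation}\label{Weq}
(\partial_t+\cA)(W+g)+\e^{-1}Lg=\cS:=\cV[X]f_R+\mathcal C+\Sigma-(\partial_t+\cA)(\cJ\pi).
\end{equation}
The last term is smooth in $p$, and it is $O(\delta\fd+\lambda\varrho)$ in $H^\ell_xH^j_p$ for every $j$. We also have $\nn{\cV[X](\pi+\cJ\pi)}\lesssim\delta_1\fd+\lambda\varrho$. Finally $\|(E,B)\|_{H^{\ell+1}}\lesssim\delta_1$, so $\|\cV[X]g\|_{H^\ell}\lesssim\delta_1\|g\|_{H^{\ell+1}}\le\delta_1\fd$. Hence
\begin{equation}\label{master}
\|\cS\|_{H^\ell}+\e\|\nabla_p(\cS-\cV[X]g)\|_{H^\ell}\lesssim\delta_1\fd+\lambda\varrho .
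\end{equation}
Note that $(\delta_1\fd+\lambda\varrho)\nn g+\e(\delta_1\fd+\lambda\varrho)^2\lesssim\fh$.

\emph{Step 2: Space derivatives of order at most $\ell$.} Let $M=\mu+\sqrt\mu\,m$. Then $m'(\pi_a)\pi=M\mu^{-1/2}l_\pi$, where $l_\pi$ is a collision invariant. Define operators on $\cN$ by $S\pi=\sqrt\mu\,l_\pi$ and $A_j=\bP\hat p_jm'(\pi_a)$. We have
\[
\jb{S\pi,\pi'}=\int Ml_\pi l_{\pi'}\,dp,\qquad \jb{SA_j\pi,\pi'}=\int\hat p_jMl_\pi l_{\pi'}\,dp .
\]
So $S$ and $SA_j$ are symmetric, and $S=I+O(\pi_a)$. Up to errors $O(\lambda\varrho)$ in $H^\ell$, the projection of \eqref{Req} is
\begin{gather*}
\partial_t\pi+\sum_jA_j\partial_j\pi+\bP(\hat p\cdot\nabla_xg+E_R\cdot\hat p\sqrt\mu)=\bP\cV[X_R]f_R,\\
\partial_tE_R-\nabla\times B_R=\jb{\pi+g,\hat p\sqrt\mu},\qquad\partial_tB_R+\nabla\times E_R=0 .
\end{gather*}
The microscopic part of \eqref{Weq} is
\begin{equation}\label{geq}
\partial_tg+(I-\bP)\hat p\cdot\nabla_xg+\cT W+\e^{-1}Lg=(I-\bP)\cS .
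\end{equation}
Apply $\partial_x^\alpha$ with $|\alpha|\le\ell$ to these equations, and test with $S\partial_x^\alpha\pi$, $\partial_x^\alpha(E_R,B_R)$ and $\partial_x^\alpha g$.

The coupling terms cancel when $S=I$, since $\cA$ is skew-adjoint. In the terms containing $S-I$ we move $\nabla_x$ off $g$, and we obtain the bound $\delta\fd\|g\|_{H^\ell}+\lambda\nn{X_R}^2\lesssim\fh$. Commutators and derivatives of $S$ and $SA_j$ contribute $\lambda\nn{X_R}^2$. The term with $\cS$ is $O(\fh)$ by \eqref{master}. The term with $\bP\cV[X_R]f_R$ is $O(\delta_1\e\fd^2)$ if $\alpha\ne0$, by \eqref{src}. If $\alpha=0$, we replace $S$ by $I$ and $f_R$ by $\pi+g$, at the cost $\lambda\nn{X_R}^3$. An integration by parts in $p$ then gives
\[
|(\cV[X_R](\pi+g),\pi)|\lesssim\big(\|E_R\|\|\pi\|_{L^3_x}+\|(E_R,B_R)\|_{L^3_x}\|g\|\big)\|\pi\|_{L^6_x}\lesssim\delta_1\e\fd^2 .
\]
Let $\cE_1$ be the sum over $|\alpha|\le\ell$ of $(S\partial_x^\alpha\pi,\partial_x^\alpha\pi)+\|\partial_x^\alpha(g,E_R,B_R)\|^2$. We have shown
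\begin{equation}\label{E1}
\cE_1'+c\e^{-1}\|g\|^2_{H^\ell_xL^2_p}\lesssim\fh .
\end{equation}

\emph{Step 3: Space derivatives of order $\ell+1$.} For $|\alpha|=\ell+1$, apply $\partial_x^\alpha$ to \eqref{Req} and test with $\e^2\partial_x^\alpha X_R$. By \eqref{coll} and \eqref{dd}, the collision term is
\[
\e\big(L\partial_x^\alpha g,\partial_x^\alpha(g+\cJ\pi)\big)\ge c\e\|\partial_x^\alpha g\|^2-C\delta\e\fd^2 .
\]
The terms $\mathcal C$ and $\Sigma$ contribute $O(\fh)$ by \eqref{src}. In $\cV[X]f_R$ the term of highest order vanishes, because $E+\hat p\times B$ is divergence free in $p$. The other terms are bounded by
\[
\lambda\nn{X_R}^2+\e^2\|(E_R,B_R)\|_{H^{\ell+1}}\|\nabla_xf_R\|_{H^\ell}^2\lesssim\fh .
\]
Put $\cE_2=\cE_1+\e^2\|\nabla_x^{\ell+1}X_R\|^2$. Together with \eqref{E1}, we get
\begin{equation}\label{E2}
\cE_2'+c\,\mathfrak D\lesssim\fh,\qquad \mathfrak D=\e^{-1}\|g\|^2_{H^\ell_xL^2_p}+\e\|\nabla_x^{\ell+1}g\|^2 .
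\end{equation}

\emph{Step 4: Macroscopic dissipation.} We take the Fourier transform in $x$, without change of notation. Write $\pi=(\sa+\sfb\cdot p+\sfc p^0)\sqrt\mu$ and $\mathsf n=i\xi\times B_R+\sfb$, and set
\[
\Xi=(\e^{-2}+|\xi|^2)|g|^2+|\cS|^2,\qquad \mathsf D=|\xi|^2|\pi|^2+|E_R|^2+\jb\xi^{-2}|\mathsf n|^2 .
\]
We have $\int p_1\hat p_1\mu\,dp=1$ and $\int p_1^2\mu\,dp=h_0$. Hence, up to errors $O(\Xi^{1/2})$, \eqref{Weq} gives
\begin{gather*}
\partial_tg=-\cT W,\qquad\partial_t\sfb=-i\xi\sfc-h_0^{-1}(i\xi\sa+E_R),\qquad\partial_t(\sa,\sfc)=O(|\xi||\sfb|),\\
\partial_tE_R=\mathsf n,\qquad\partial_tB_R=-i\xi\times E_R .
\end{gather*}
In particular $|\partial_t\cT W|\lesssim\jb\xi(\mathsf D+\Xi)^{1/2}$. Define
\[
\mathcal I_1=\operatorname{Re}\jb{g,\cT W},\qquad\mathcal I_2=\operatorname{Re}(\sfb\cdot\overline{i\xi\sfc}),\qquad\mathcal I_3=-\jb\xi^{-2}\operatorname{Re}(E_R\cdot\bar{\mathsf n}).
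\]
With $\Xi_1=\Xi+(\Xi\mathsf D)^{1/2}$, these equations and \eqref{visc} yield
\begin{align*}
\partial_t\mathcal I_1+c|\cT W|^2&\lesssim\Xi_1,\\
\partial_t\mathcal I_2+c|\xi|^2|\sfc|^2&\lesssim|\cT W|^2+\Xi_1,\\
\partial_t\mathcal I_3+c\jb\xi^{-2}|\mathsf n|^2&\lesssim|\xi|^2|\pi|^2+|E_R|^2+\Xi_1 .
\end{align*}
The Gauss law gives $i\xi\cdot(i\xi\sa+E_R)=-\jb\xi^2\sa-\sfc\int p^0\mu\,dp$. By \eqref{visc} it follows that
\[
|\xi|^2|\pi|^2+|E_R|^2\lesssim|\cT W|^2+|\xi|^2|\sfc|^2 .
\]
So $\mathcal I=\mathcal I_1+\kappa\mathcal I_2+\kappa^2\mathcal I_3$ satisfies $\partial_t\mathcal I+c\mathsf D\lesssim\Xi$ for a small fixed $\kappa$. Put $\cE_3=\e\int\jb\xi^{2\ell}\mathcal I\,d\xi$. Then $|\cE_3|\lesssim\nn{X_R}^2$, and by \eqref{master},
\begin{equation}\label{E3}
\cE_3'+c\e\big(\|\nabla_x\pi\|_{H^\ell}^2+\|E_R\|_{H^\ell}^2\big)\lesssim\mathfrak D+\fh .
\end{equation}

\emph{Step 5: Momentum derivatives.} Apply $\partial=\partial_x^\alpha\partial_p^\beta$ with $\beta\ne0$ to \eqref{geq}. Test with $\partial g$ if $|\alpha|+|\beta|\le\ell$, and with $\e^2\partial g$ if $|\alpha|+|\beta|=\ell+1$. In both cases $|\alpha|\le\ell$.

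The transport terms contribute $O(\nn g^2)=O(\fh)$. The term $\cT W$ contributes at most $C(\|\nabla_x\pi\|_{H^\ell}+\|E_R\|_{H^\ell})\nn g$. The source is covered by \eqref{master}, except for $\cV[X]g$ at order $\ell+1$. There the term of highest order vanishes as in Step 3, leaving $\e^2\delta_1\|g\|^2_{H^{\ell+1}}\lesssim\fh$. For the collision term we use the last inequality in \eqref{coll}, with $\kappa$ small. Thus $\cE_4=\|\nabla_pg\|^2_{H^{\ell-1}}+\e^2\sum_{|\alpha|+|\beta|=\ell+1,\,\beta\ne0}\|\partial g\|^2$ satisfies
\begin{equation}\label{E4}
\cE_4'+c\e^{-1}\nn g^2\lesssim\mathfrak D+\e\big(\|\nabla_x\pi\|_{H^\ell}^2+\|E_R\|_{H^\ell}^2\big)+\fh .
\end{equation}

For a small fixed $\kappa'$, the functional $\cE=\cE_2+\kappa'\cE_3+\kappa'^2\cE_4$ is equivalent to $\nn{X_R}^2$. By \eqref{E2}--\eqref{E4}, $\cE'+c\e\fd^2\lesssim\fh$. Since $\delta_1$ and $\e$ are small, $\cE'\lesssim\delta_1\lambda\varrho^2$. Therefore $\nn{X_R}^2\le C(\delta^2+\delta\delta_1)\varrho^2$, which improves \eqref{boot} when $C_*$ is large.
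\end{proof}

\section{$L^\infty$ estimate for the damped Euler-Maxwell system}\label{s3}

This section establishes the decay required in \eqref{hyp}. By \eqref{dj}, $1\lesssim d_j\lesssim\jb\xi^2$ and $|\partial^\alpha d_j|\lesssim d_j$. Hence
\begin{equation}\label{gam}
z\lesssim\gamma_j\lesssim\min\{1,z\jb\xi^2\},\qquad|\partial^\alpha\gamma_j|\lesssim\gamma_j .
\end{equation}
In particular, all $\xi$-derivatives of $e^{-\tau\gamma_j}$ are bounded uniformly in $\tau\ge0$.

\begin{proposition}\label{decay}
Let $N$ be sufficiently large and let $\delta$ be small, depending on $N$. Under \eqref{data}, the solution $\phi=\phi_{z,R}$ of \eqref{dem} is global, and
\[
\|\phi(t)\|_{(N)}\lesssim\delta e^{-czt},\qquad\|\phi(t)\|_\infty\lesssim\delta\jb t^{-51/50}.
\]
For each fixed $k$, if $N$ is large enough, $\|\phi(t)\|_{W^{k,\infty}}\lesssim\delta\jb t^{-101/100}$.
\end{proposition}

The proof occupies the rest of the section. For $\sigma=(j,\pm)$ put
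\[
\Lambda_\sigma=\pm\Lambda_j,\quad\gamma_\sigma=\gamma_j,\quad\Pi_\sigma=\tfrac12\big(I+A/(i\Lambda_\sigma)\big)\Pi_j,\quad V_\sigma=e^{it\Lambda_\sigma}\Pi_\sigma\phi .
\]
The $\Pi_\sigma$ are Mikhlin multipliers. Since $\phi$ and $\cQ(\phi)$ satisfy \eqref{con}, we have $\phi=\sum_\sigma e^{-it\Lambda_\sigma}V_\sigma$ and
\begin{equation}\label{prof}
\partial_tV_\sigma+\gamma_\sigma V_\sigma=e^{it\Lambda_\sigma}\Pi_\sigma\cQ(\phi).
\end{equation}
System \eqref{dem} is symmetric hyperbolic up to the bounded operator $G=G_{z,R}$, so it has a local solution. Fix $a=7/10$ and $b=51/50$. We make the bootstrap assumptions
\begin{equation}\label{boot2}
\|\phi\|_{(N)}\le\delta_1,\qquad\|\jb x^aV_\sigma\|\le\delta_1,\qquad\|\phi\|_\infty\le\delta_1\jb t^{-b},
\end{equation}
and we bound these three quantities again with $C(\delta+\delta_1^2)$ in place of $\delta_1$. Below, $\theta$ is a small number and $N$ is large in terms of $\theta$. Implicit constants may depend on $\theta$, but the constant $C$ in an exponent $C\theta$ does not.

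\subsection{Energy estimates}
The fields $\cZ$ are divergence free. So the usual proof by integration by parts gives the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|\cZ^\alpha u\|_{L^{2k/j}}\lesssim\|u\|_\infty^{1-j/k}\|u\|_{(k)}^{j/k},\qquad|\alpha|\le j\le k .
\end{equation}
Together with the embedding $W^{1,1/\theta}\subset L^\infty$, it yields
\begin{equation}\label{interp}
\begin{gathered}
\sum_{|\alpha|\le4}\|\cZ^\alpha\phi\|_\infty+\|\Pi_\sigma\phi\|_\infty\lesssim\delta_1\jb t^{-b+C\theta},\\
\sum_{|\alpha|\le3}\|\jb x^{1/2+\theta}\Omega^\alpha V_\sigma\|\lesssim\delta_1 .
\end{gathered}
\end{equation}
For the second line, interpolate between $V_\sigma$ and $\Omega^NV_\sigma$ on each sphere, and use H\"older's inequality in the radius. The Sobolev inequalities in the radius and on spheres also give $\|\jb xu\|_\infty\lesssim\|u\|_{(3)}$.

Replace $\Omega$ by the corresponding Lie derivatives. They differ from $\Omega$ by constant matrices, and they commute with $A$, $G$ and $\Pi_\sigma$. Apply $\cZ^\alpha$, $|\alpha|\le N$, to \eqref{dem} and test with $\mathbb S(\phi)\cZ^\alpha\phi$. By \eqref{GN}, applied to $\cZ\phi$, the commutators are $O(\sum_{|\beta|\le1}\|\cZ^\beta\phi\|_\infty\|\phi\|_{(N)})$ in $L^2$. By \eqref{gam},
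\[
(\mathbb S(0)Gu,u)\gtrsim z\|u\|^2,\qquad\|Gu\|\lesssim\|u\|,\qquad\|G\phi\|_\infty\lesssim z\delta_1 .
\]
The last bound allows us to absorb the part of $\partial_t\mathbb S(\phi)$ that comes from $G\phi$. So an energy $\cE\approx\|\phi\|_{(N)}^2$ satisfies $\cE'+2cz\cE\lesssim\delta_1\jb t^{-b+C\theta}\cE$. Thus
\begin{equation}\label{energy}
\|\phi(t)\|_{(N)}\lesssim\delta e^{-czt}.
\end{equation}

\subsection{Decomposition of the nonlinearity}
Take a partition of unity $\sum_Tq_T(s)=1$ on $[0,\infty)$. Here $T\ge1$ is dyadic, $\jb s\approx T$ on the support of $q_T$, and $|q_T'|\lesssim1/T$. For a source $S$ supported in such a block, put
\[
I[S](t)=\int_0^te^{-(t-s)\gamma_\sigma+is\Lambda_\sigma}\Pi_\sigma S(s)\,ds .
\]
Then $V_\sigma=e^{-t\gamma_\sigma}\Pi_\sigma\phi_0+\sum_TI[q_T\cQ(\phi)]$. We write $\lessapprox$ for $\lesssim T^{C\theta}$. We claim that, for a small constant $c_0>0$, each term $I=I[q_T\cQ(\phi)]$ satisfies
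\begin{equation}\label{block}
\begin{gathered}
\|\jb x^aI(t)\|\lessapprox\delta_1^2T^{-1/50},\\
\sup_{|x|\le c_0t}|P_{t^\theta}e^{-it\Lambda_\sigma}I(t)|\lesssim\delta_1^2t^{-31/30+C\theta}\qquad(t\ge1).
\end{gathered}
\end{equation}
Only blocks with $T\lesssim\jb t$ contribute.

Call a source \emph{admissible} if
\begin{equation}\label{adm}
\|S\|_{L^1}\lessapprox\delta_1^2T^{-a},\qquad\|S\|\lessapprox\delta_1^2T^{-a-b},\qquad\|\jb x^aS\|\lessapprox\delta_1^2T^{-b}.
\end{equation}
For such a source, $I[S]$ satisfies \eqref{block}. Indeed, Lemma \ref{lin}(ii) gives $\|\jb x^aI[S]\|\lessapprox\delta_1^2T^{1-b}$. By Lemma \ref{lin}(i), the second quantity in \eqref{block} is at most
\[
C\delta_1^2t^{C\theta}T^{-a}\int_{\jb s\approx T}\min\{\jb{t-s}^{-3/2},T^{-1}\}\,ds\lesssim\delta_1^2t^{-a-1/3+C\theta},
\]
and $a+1/3=31/30$.

If $T$ is bounded, or if $zT\ge T^\theta$, then $\|\phi\|_{(N)}\lesssim\delta_1T^{-10}$ by \eqref{energy}, and $q_T\cQ(\phi)$ is admissible. From now on $T$ is large and $z\le T^{\theta-1}$. In this case \eqref{prof} and \eqref{interp} give
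\begin{equation}\label{dV}
\sum_{|\alpha|\le3}\|\Omega^\alpha\partial_sV_\sigma\|\lessapprox\delta_1T^{-1}.
\end{equation}

Let $\cQ_2(\phi,\phi)$ be the quadratic part of $\cQ$. Each of its terms contains at most one derivative. By Lemma \ref{lin}(ii), $\|\jb x^a\phi\|\lesssim\delta_1T^a$. Together with \eqref{interp}, this shows that the cubic remainder $\cQ-\cQ_2$ is admissible. Let $P=P_{T^\theta}$. Then $\|(I-P^2)\phi\|_{H^1}\lesssim\delta_1T^{-100}$, while $\jb x\phi$ and $\jb x\nabla\phi$ are $O(\delta_1)$ in $L^\infty$. So $\cQ_2(\phi,\phi)-\cQ_2(P^2\phi,P^2\phi)$ is admissible too.

We next localize the profiles. Let $n_0$ be the exponent in Lemma \ref{reson}, and set
\[
r=T^{1-(n_0+3)\theta},\qquad U_\sigma=P\chi(x/r)PV_\sigma,\qquad\psi_\sigma=e^{-is\Lambda_\sigma}U_\sigma,\qquad\psi=\sum_\sigma\psi_\sigma .
\]
By \eqref{boot2}, \eqref{interp} and Lemma \ref{lin}(ii), (iv),
\begin{equation}\label{psi}
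\begin{gathered}
\|\psi_\sigma\|_\infty\lessapprox\delta_1T^{-b},\qquad\|\jb x^a\psi_\sigma\|\lesssim\delta_1T^a,\\
\|P^2\phi-\psi\|\lessapprox\delta_1T^{-a},\qquad\|\jb x^a(P^2\phi-\psi)\|\lessapprox\delta_1 .
\end{gathered}
\end{equation}
Derivatives of these functions cost a factor $T^\theta$. Hence $\cQ_2(P^2\phi,P^2\phi)-\cQ_2(\psi,\psi)$ is admissible.

It remains to treat each $\cQ_2(\psi_{\sigma_1},\psi_{\sigma_2})$. Up to a constant, the Fourier transform of its contribution is
\begin{equation}\label{osc}
\int_0^t\!\!\int q_T(s)e^{-(t-s)\gamma_\sigma(\xi)}e^{is\Phi}\,\Pi_\sigma(\xi)\,\mathsf q(\xi,\eta)\big[\hat U_{\sigma_1}(s,\xi-\eta),\hat U_{\sigma_2}(s,\eta)\big]\,d\eta\,ds,
\end{equation}
where $\mathsf q$ is polynomial and $\Phi=\Lambda_\sigma(\xi)-\Lambda_{\sigma_1}(\xi-\eta)-\Lambda_{\sigma_2}(\eta)$. We have $|\partial^\alpha\hat U_\sigma|\lesssim\delta_1r^{|\alpha|+3/2}$.

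Let $\chi_0$ be a radial cutoff, compactly supported away from the origin and equal to $1$ on the annulus of Lemma \ref{reson}. Put $\zeta_0=\chi_0(\xi)\chi_0(\xi-\eta)\chi_0(\eta)$ if $\sigma,\sigma_1,\sigma_2$ have the same sign, and $\zeta_0=0$ otherwise. With $\kappa=T^{-(n_0+1)\theta}$, we split \eqref{osc} according to
\[
1=\zeta_0+\zeta_1+\zeta_2,\qquad\zeta_1=(1-\zeta_0)\chi(\Phi/\kappa),\qquad\zeta_2=(1-\zeta_0)\big(1-\chi(\Phi/\kappa)\big).
\]

\subsection{Non-resonant interactions}
On the support of $\zeta_1$ we have $|\nabla_\eta\Phi|\ge\kappa$, by Lemma \ref{reson}. Each integration by parts in $\eta$ gains a factor $(r+\kappa^{-1})/(T\kappa)\lesssim T^{-2\theta}$. So the Fourier transform of this part of the source, and its derivatives of order at most two, are $O(\delta_1^2T^{-100})$. They are supported in $|\xi|\lesssim T^\theta$. This part is therefore admissible.

For $\zeta_2$ we integrate by parts in $s$. Let $\mathcal B$ be the bilinear operator with symbol $\zeta_2\mathsf q/(i\Phi)$, smoothly cut off to $|\xi-\eta|,|\eta|\lesssim T^\theta$. The $H^5(\R^6)$ norm of this symbol is $\lessapprox1$. So the kernel $k$ of $\mathcal B$ satisfies $\iint\jb{(y,y')}|k(y,y')|\,dy\,dy'\lessapprox1$. Thus $\mathcal B$ obeys H\"older's inequality with a loss $T^{C\theta}$, also with the weight $\jb x^a$ on either factor. The same holds for $T\gamma_\sigma\mathcal B$, by \eqref{gam}. With $\dot\psi_\sigma=e^{-is\Lambda_\sigma}\partial_sU_\sigma$, the contribution of $\zeta_2$ equals
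\begin{gather*}
q_T(t)e^{it\Lambda_\sigma}\Pi_\sigma\mathcal B(\psi_{\sigma_1},\psi_{\sigma_2})(t)-I[S],\\
S=(q_T'+q_T\gamma_\sigma)\mathcal B(\psi_{\sigma_1},\psi_{\sigma_2})+q_T\mathcal B(\dot\psi_{\sigma_1},\psi_{\sigma_2})+q_T\mathcal B(\psi_{\sigma_1},\dot\psi_{\sigma_2}).
\end{gather*}
By \eqref{dV}, $\|\dot\psi_\sigma\|\lessapprox\delta_1T^{-1}$ and $\|\jb x^a\dot\psi_\sigma\|\lessapprox\delta_1T^{a-1}$. Together with \eqref{psi}, this shows that $S$ is admissible. The boundary term is present only if $t\approx T$. By \eqref{psi} and Lemma \ref{lin}(i), (ii), its two norms in \eqref{block} are $\lessapprox\delta_1^2T^{a-b}$ and $\lessapprox\delta_1^2T^{-2b}$. These bounds suffice.

\subsection{Resonant interactions}
Let $I_0$ be the contribution of $\zeta_0$. All its frequencies lie in a fixed annulus, where $\Pi_\sigma$ is smooth. By symmetry we may assume that the three signs are positive.

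\emph{The pointwise bound.} In the variables $\xi_1=\xi-\eta$ and $\xi_2=\eta$, the phase of $e^{-it\Lambda_\sigma}I_0$ at the point $x$ is
\[
x\cdot\xi-(t-s)\Lambda_\sigma(\xi)-s\Lambda_{\sigma_1}(\xi_1)-s\Lambda_{\sigma_2}(\xi_2),\qquad\xi=\xi_1+\xi_2 .
\]
Apply $\xi_1\cdot\nabla_{\xi_1}+\xi_2\cdot\nabla_{\xi_2}$ to it. Since $\xi\cdot\nabla\Lambda_j(\xi)\ge c$ on the annulus, the result is at most $C|x|-c(t-s)-cs$. This is at most $-ct/2$ for $|x|\le c_0t$, if $c_0$ is small. Derivatives of the amplitude cost a factor $r\lesssim t^{1-\theta}$. Repeated integration by parts gives the bound $O(\delta_1^2t^{-100})$.

\emph{The weighted bound.} We first show that
\begin{equation}\label{I0}
\|I_0(t)\|\lessapprox\delta_1^2T^{-3/4}.
\end{equation}
Let $U_\sigma'=P\chi(x/T^{1/2})PV_\sigma$, so that $\|U_\sigma-U_\sigma'\|\lesssim\delta_1T^{-a/2}$. For $U=U_\sigma$ and for $U=U_\sigma'$,
\[
\|\chi_0(-i\nabla)e^{-is\Lambda_\sigma}U\|_\infty\lessapprox\delta_1T^{-3/2}.
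\]
For $|x|\ge c_0s$ this follows from Lemma \ref{lin}(iii) and \eqref{interp}. For $|x|\le c_0s$ it follows by non-stationary phase. So we may replace both profiles in $I_0$ by $U'$, with an $L^2$ error $\lessapprox\delta_1^2T^{-1/2-a/2}\le\delta_1^2T^{-3/4}$. By Lemma \ref{lin}(iii), \eqref{interp} and \eqref{dV}, on the support of $\chi_0$,
\begin{equation}\label{hatU}
|\hat U'_\sigma|\lesssim\delta_1,\qquad|\partial_s\hat U_\sigma'|\lessapprox\delta_1T^{1/4-1}.
\end{equation}

On bounded sets $\Phi$ is uniformly concave in $\eta$. Let $\eta_*(\xi)$ be its maximum point and $\Phi_*(\xi)$ its maximum. Then $|\nabla_\eta\Phi|\gtrsim|\eta-\eta_*|$. Insert a smooth cutoff to $|\eta-\eta_*|\lesssim T^{-1/2+\theta}$. On the complement each integration by parts in $\eta$ gains $T^{-\theta}$, so that part is negligible. The remaining $\eta$-integral is over a set of volume $\lessapprox T^{-3/2}$, on which $\Phi=\Phi_*(\xi)+O(T^{-1+2\theta})$.

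By Lemma \ref{reson}, the set of $\xi$ in the annulus with $|\Phi_*|\le T^{-1/2}$ has measure $O(T^{-1/2})$. There we bound the integral in $(s,\eta)$ by $\delta_1^2T^{-1/2+C\theta}$, using \eqref{hatU}. This contributes $\delta_1^2T^{-3/4+C\theta}$ in $L^2$. For the other $\xi$ we have $|\Phi|\gtrsim T^{-1/2}$, and we integrate by parts in $s$. By \eqref{hatU} and $\gamma_\sigma\lessapprox T^{-1}$, the integral is
\[
\lessapprox\delta_1^2T^{1/2}T^{-3/2}(1+T\cdot T^{-3/4})\lesssim\delta_1^2T^{-3/4}.
\]
This proves \eqref{I0}.

Each $\xi$-derivative of $\hat I_0$ costs at most a factor $T$, so $\|\jb x^{100}I_0\|\lesssim\delta_1^2T^{101}$. By H\"older's inequality and \eqref{I0},
\[
\|\jb x^aI_0\|\le\|I_0\|^{1-a/100}\|\jb x^{100}I_0\|^{a/100}\lessapprox\delta_1^2T^{-1/30}.
\]
The proof of \eqref{block} is complete.

\subsection{Closing the bootstrap}
Summing the first bound of \eqref{block} over $T$ gives $\|\jb x^aV_\sigma\|\lesssim\delta+\delta_1^2$. Together with \eqref{energy}, this shows that the second line of \eqref{interp} holds with $\delta+\delta_1^2$ in place of $\delta_1$.

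For $t\le1$ the $L^\infty$ bound follows from \eqref{energy}. For $t\ge1$, \eqref{energy} gives $\|(I-P_{t^\theta})\phi\|_\infty\lesssim\delta t^{-100}$. In $|x|\ge c_0t$, Lemma \ref{lin}(iii) gives $|P_{t^\theta}\phi|\lesssim(\delta+\delta_1^2)t^{-3/2+C\theta}$. In $|x|\le c_0t$, the initial datum contributes $O(\delta t^{-3/2+C\theta})$, by Lemma \ref{lin}(i) and $\|\phi_0\|_{L^1}\lesssim\delta$. The $O(\log(2+t))$ blocks are bounded by \eqref{block}.

Since $31/30>b$, we get $\|\phi\|_\infty\lesssim(\delta+\delta_1^2)\jb t^{-b}$ for small $\theta$. Taking for $\delta_1$ a large multiple of $\delta$ closes the bootstrap. The $W^{k,\infty}$ bound follows from \eqref{GN}. This proves Proposition \ref{decay}.\qed

\section{$W^{k,\infty}$ estimates for $\phi^\e-\phi$}\label{s4}

We now compare the damped flow with the solution $\phi$ of \eqref{em}. In this section $k$ and $0<\theta\le1/100$ are fixed, and $N$ is large in terms of both. We begin with the smooth dependence on the damping.

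\begin{lemma}\label{smooth}
Let $T\ge1$, $R=T^\theta$ and $T_\theta=T^{1+\theta}$. For $y\in\mathbb T=\R/2\pi\mathbb Z$, put $z(y)=T_\theta^{-1}\sin^2y$ and $\Theta(t,x,y)=\phi_{z(y),R}(t,x)$. Then, for $0\le t\le T$ and uniformly in $T$,
\[
\|\Theta(t)\|_{H^N(\R^3\times\mathbb T)}\lesssim\delta,\qquad\|\Theta(t)\|_{W^{k,\infty}(\R^3\times\mathbb T)}\lesssim\delta\jb t^{-101/100}.
\]
\end{lemma}

\begin{proof}
The function $\Theta$ solves a symmetric hyperbolic system on $\R^3\times\mathbb T$. The operator $G_{z(y),R}$ and its $y$-derivatives have norm $O(1/T)$. So an energy $\cE\approx\|\Theta\|^2_{H^N}$ satisfies $\cE'\lesssim(T^{-1}+\|\Theta\|_{W^{1,\infty}})\cE$. By Proposition \ref{decay}, $\|\Theta\|_\infty\lesssim\delta\jb t^{-51/50}$. As long as $\cE\le\delta$, interpolation gives $\|\Theta\|_{W^{1,\infty}}\lesssim\delta^{1/2}\jb t^{-101/100}$. A continuity argument yields the first bound. The second follows by interpolation.
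\end{proof}

\begin{proposition}\label{compare}
For all $t\ge0$,
\begin{gather*}
\|\phi^\e-\phi\|_{W^{k,\infty}}\lesssim\delta\e,\\
\|\phi_0\|\min\{1,\e t\}\lesssim\|\phi^\e-\phi\|\le\|\phi^\e-\phi\|_{H^k}\lesssim\delta\min\{1,\e t\}.
\end{gather*}
\end{proposition}

\begin{proof}
Let $\phi',\phi''$ solve \eqref{dem} with the datum $\phi_0$ and with dampings $G',G''$. By Proposition \ref{decay}, their $W^{k+3,\infty}$ norms and $\|G'\phi'\|_\infty$ have bounded time integrals. So the energy estimate for the difference gives
\begin{equation}\label{diff}
\|(\phi'-\phi'')(t)\|_{H^{k+2}}\lesssim\int_0^t\|(G'-G'')\phi''\|_{H^{k+2}}\,ds .
\end{equation}
This and Proposition \ref{decay} prove the upper bound in $H^k$. They also prove the $W^{k,\infty}$ bound for $t\le1$.

Let $t\ge1$, and use Lemma \ref{smooth} with $T=t$. If $\e\ge1/T_\theta$, both solutions are $O(\delta t^{-101/100})=O(\delta\e)$ in $W^{k,\infty}$. Suppose $\e<1/T_\theta$. The symbols of $G_{\e,1/\e}$ and $G_{\e,R}$ differ only where $d_j>R$, so they differ by $O(\e d_j^{1+1/\theta}t^{-1})$. By \eqref{diff}, $\|(\phi^\e-\phi_{\e,R})(t)\|_{H^{k+2}}\lesssim\delta\e$. Choose $y\in[0,\pi/2]$ with $z(y)=\e$. Since $\Theta$ is even in $y$,
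\[
\|(\phi_{\e,R}-\phi)(t)\|_{W^{k,\infty}}\le y^2\|\partial_y^2\Theta(t)\|_{W^{k,\infty}}\lesssim\e t^{1+\theta}\,\delta t^{-101/100}\le\delta\e .
\]

For the lower bound, consider
\[
\mathbb E(\phi)=\int\Big(\mathcal H-\mathcal H(0)-h_0\rho+\tfrac12|E|^2+\tfrac12|B|^2\Big)dx\approx\|\phi\|^2 .
\]
By \eqref{thermo}, its gradient is $(H-h_0,J,E,B)=\mathbb S(0)\phi+O(|\phi|^2)$, and it is conserved by \eqref{em}. Along $\phi^\e$, with $G=G_{\e,1/\e}$,
\[
\frac d{dt}\mathbb E\le-(\mathbb S(0)G\phi^\e,\phi^\e)+C\|G\phi^\e\|_\infty\|\phi^\e\|^2\le-c\e\mathbb E .
\]
Therefore
\[
(1-e^{-c\e t})\|\phi_0\|^2\lesssim\mathbb E(\phi)-\mathbb E(\phi^\e)\lesssim\|\phi_0\|\,\|\phi-\phi^\e\| .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s5}

We combine the preceding estimates with the approximate solutions of Appendices 2 and 3.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{stab} to the approximate solution of Proposition \ref{approx}, with $T=\infty$, $\varrho=\e$ and $C\delta$ in place of $\delta$. This gives global existence and \eqref{m1}.

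The map $\phi\mapsto\bX[\phi]$ is smooth. It is also bi-Lipschitz near $0$, since $1+\rho$ and $(1+\rho)v$ are moments of $M[\phi]$. So \eqref{m2}--\eqref{m4} follow from \eqref{m1}, Proposition \ref{compare} and the embedding $H^\ell(\R^6)\subset W^{\ell-4,\infty}$.

Suppose that \eqref{m5} fails along a sequence $\e\to0$. Let $\pi=\bP\mu^{-1/2}(M[\phi]-\mu)$ and $r^\e=\e^{-1}(f^\e-m(\pi))$. On $1\le t\le2$, $r^\e$ is bounded in $H^\ell$ by \eqref{m3}, and it tends to zero uniformly. Hence it tends to zero weakly in $L^2$. The collision term in \eqref{res} equals $L_\pi r^\e-\e\Gamma(r^\e,r^\e)$, so it tends to zero in distributions. Thus $M[\phi]$ solves the collisionless Vlasov equation for $1<t<2$.

Write $\log M[\phi]=\alpha+\beta_\nu p^\nu$, with $\beta^\nu=u^\nu/T_e$. After multiplication by $p^0$, the Vlasov equation says that $p^\nu p^{\nu'}\partial_\nu\beta_{\nu'}$ plus a linear form in $(p^0,p)$ vanishes on the mass shell. A polynomial of degree two that vanishes there is a multiple of $p^\nu p_\nu+1$. Ours has no constant term, so it is zero. Hence $\partial_\nu\beta_{\nu'}+\partial_{\nu'}\beta_\nu=0$, and $\beta$ is affine in $(t,x)$. Since $\phi\in L^2_x$, we get $u=0$ and $T_e=1$. Then $\rho=v=0$, and $E=B=0$ by \eqref{em} and \eqref{con}. Conservation of $\mathbb E$ gives $\phi_0=0$, a contradiction.
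\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Use Proposition \ref{coef} with $\theta=\min\{\vartheta/2,1/100\}$. The choice $T=\jb t$ gives the bound for $X_n(t)$.

Now take $T=\e^{-1+\vartheta}$, so that $\e T_\theta\le\e^{\vartheta/2}$. Let $X_a=\sum_{n\le n_*}\e^nX_n$ and $w_a=\bP X_a$. Let $\lambda$ be a large multiple of the function $\lambda_T$ in Proposition \ref{coef}. Then $\int_0^T\lambda\,dt\lesssim\delta$ and $\delta\e\le\lambda\lesssim\delta$. The bounds on $w_a$ in \eqref{hyp} follow by summing the series.

Let $y_1$ be the partial sum, up to order $n_*$, of the second series in \eqref{coefb}. Then $\|y_1\|_{\ell+2,\infty}\lesssim\e\lambda_T$. By Taylor's formula in the variable $\e T_\theta$, the rest $y_2=X_a-\bfm(w_a)-y_1$ satisfies
\[
\|y_2\|_{H^{\ell+2}}\lesssim\delta(\e T_\theta)^{n_*+1}\le\delta\e^{k+2}.
\]
The residual of $X_a$ is a polynomial in $\e$ whose terms of order less than $n_*$ vanish. So
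\[
\|\Res[X_a]\|_{H^{\ell+1}}\lesssim\e^{-1}\delta(\e T_\theta)^{n_*+1}\le\delta\e^{k+1}\le\e^k\lambda .
\]
We conclude by Proposition \ref{stab}, with $\varrho=\e^k\max\{1,\delta^{-1}\|X^\e_R(0)\|_{H^{\ell+1}}\}\le\e$.
\end{proof}

\section{Appendix}

\subsection{Appendix 1: Linear estimates and resonances}
We collect the facts used in Section \ref{s3}.

\begin{lemma}\label{lin}
Let $K\ge1$ and $\tau\ge0$.
\begin{enumerate}
\item[(i)] We have $\|\Pi_\sigma P_Ku\|_\infty\lesssim K^{3\theta}\|u\|_\infty^{1-2\theta}\|u\|^{2\theta}$, and
\[
\|e^{-\tau(i\Lambda_\sigma+\gamma_\sigma)}\Pi_\sigma P_Ku\|_\infty\lesssim K^C\min\{\jb\tau^{-3/2+3\theta}\|u\|_{L^1},\|u\|\}.
\]
\item[(ii)] For $0\le a\le1$, the operators $\Pi_\sigma$, $P_K$ and $e^{-\tau\gamma_\sigma}$ are uniformly bounded for the norm $\|\jb x^au\|$, and
\[
\|\jb x^ae^{\pm i\tau\Lambda_\sigma}u\|\lesssim\|\jb x^au\|+\jb\tau^a\|u\| .
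\]
\item[(iii)] For all $x$ and $\xi$,
\[
K^{-C}\jb\tau^{1/2}|x|\,|P_Ke^{-i\tau\Lambda_\sigma}u(x)|+|\xi||\hat u(\xi)|\lesssim\sum_{|\alpha|\le3}\|\jb y^{1/2+\theta}\Omega^\alpha u\| .
\]
\item[(iv)] For $r\ge1$, the operator $P_Ke^{-i\tau\Lambda_\sigma}\chi(x/r)e^{i\tau\Lambda_\sigma}P_K$ has norm $\lesssim K^{3/2}(1+\tau/r)^2$ on $L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from Bernstein's inequality and the boundedness of $\Pi_\sigma$ on $L^{1/\theta}$. For the second, combine it with the classical Klein-Gordon estimate $\|P_Ke^{-i\tau\Lambda_\sigma}\|_{L^1\to L^\infty}\lesssim K^3\jb\tau^{-3/2}$. By \eqref{gam}, the kernel of $e^{-\tau\gamma_\sigma}P_{2K}$ has $L^1$ norm $O(K^{3/2})$.

(ii) The weight $\jb x^{2a}$ belongs to the class $A_2$, which gives the claim for $\Pi_\sigma$. The other claims follow by differentiating the symbols when $a=1$, and then by interpolation. For the last one, use the weight $\jb\tau+|x|$.

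(iii) The kernel of $P_Ke^{-i\tau\Lambda_\sigma}$ is $-k'(|x|)/(2\pi|x|)$, where $k$ is the kernel of the same multiplier in one dimension. By van der Corput's lemma, $\|k\|_\infty\lesssim K^C\jb\tau^{-1/2}$. Use polar coordinates for $y$ with axis $x$. Let $\varsigma$ be the cosine of the polar angle, and let $\bar u(|y|,\varsigma)$ be the integral of $u$ in the longitude. Since
\[
\partial_\varsigma k(|x-y|)=-|x||y|\,k'(|x-y|)/|x-y|,
\]
we can integrate by parts in $\varsigma$. The maximum and the total variation of $\bar u(|y|,\cdot)$ are controlled by the maximum of $|u|+|\Omega u|$ on the sphere. This gives
\[
|x|\,|P_Ke^{-i\tau\Lambda_\sigma}u(x)|\lesssim\|k\|_\infty\int_0^\infty\varrho\sup_{|y|=\varrho}(|u|+|\Omega u|)\,d\varrho .
\]
The same integral bounds $|\xi||\hat u(\xi)|$, by integrating $e^{-i|\xi||y|\varsigma}$ by parts. We conclude by the Sobolev inequality on the sphere and the Cauchy-Schwarz inequality in $\varrho$.

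(iv) Write $\chi(x/r)=c\int\hat\chi(\eta)e^{ix\cdot\eta/r}d\eta$. The operator becomes a superposition of modulations composed with the multipliers
\[
\chi\big((\xi+\eta/r)/K\big)\,\chi(\xi/K)\,e^{-i\tau[\Lambda_\sigma(\xi+\eta/r)-\Lambda_\sigma(\xi)]}.
\]
Their $H^2$ norms, and hence the $L^1$ norms of their kernels, are $O(K^{3/2}(1+\tau|\eta|/r)^2)$.
\end{proof}

\begin{lemma}\label{reson}
There are an open annulus $\mathcal O=\{r_0<|\xi|<1/r_0\}$ and an exponent $n_0$ such that
\[
|\Phi|+|\nabla_\eta\Phi|\gtrsim K^{-n_0}\qquad\text{for }|\xi-\eta|,|\eta|\le K,\quad K\ge1,
\]
unless $\sigma,\sigma_1,\sigma_2$ have the same sign and $\xi,\xi-\eta,\eta\in\mathcal O$. If the three signs are positive, then $\Phi_*(\xi)=\max_\eta\Phi$ is a smooth radial function with at most one zero in $|\xi|$, and this zero is simple.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ has positive sign. Let $\Lambda_-$ be the one of $\Lambda_1,\Lambda_2$ with the smaller speed. The triangle inequality in $\R^4$ gives
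\begin{equation}\label{subadd}
\Lambda_-(\xi+\xi')<\Lambda_i(\xi)+\Lambda_j(\xi')\qquad(i,j=1,2).
\end{equation}
We look for points where $\Phi=\nabla_\eta\Phi=0$. If both inputs have negative sign, then $\Phi>0$.

Suppose that the inputs have opposite signs, say $\Phi=\Lambda_l(\xi)-\Lambda_i(\xi-\eta)+\Lambda_j(\eta)$. Where $\nabla_\eta\Phi=0$, the two input group velocities have the same modulus $w$. Hence
\[
\Lambda_i(\xi-\eta)=\omega(1-w^2/c_i^2)^{-1/2},\qquad\Lambda_j(\eta)=\omega(1-w^2/c_j^2)^{-1/2}.
\]
If also $\Phi=0$, the first number is the larger one, so $c_i<c_j$. Then $\Phi=0$ contradicts \eqref{subadd}.

Finally let $\Phi=\Lambda_l(\xi)-\Lambda_i(\xi-\eta)-\Lambda_j(\eta)$. It has a unique critical point $\eta_*(\xi)$, which is a nondegenerate maximum. For $\xi\ne0$, both $\eta_*$ and $\xi-\eta_*$ are positive multiples of $\xi$. If $\Lambda_l=\Lambda_-$, then $\Phi_*<0$ by \eqref{subadd}. Otherwise $c_l\ge c_i$, and the radial derivative of $\Phi_*$ is
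\[
\Lambda_l'(|\xi|)-\Lambda_i'(|\xi-\eta_*|)>0\qquad(\xi\neq0).
\]
Since $\Phi_*(0)=-\omega$, there is at most one zero. It is simple, and the three frequencies do not vanish there.

Choose $\mathcal O$ to contain these finitely many spheres. The minimum of $|\Phi|+|\nabla_\eta\Phi|$ over the compact set in the statement is then a positive semialgebraic function of $K$. Such a function is bounded below by a power of $K$ \cite[Appendix A.2]{Hor}.
\end{proof}

\subsection{Appendix 2: Construction of the approximate solution}
For $w=(\pi,E,B)$ put
\[
\mathcal G(w)=\cA\bfm(w)-\cV[w]m(\pi),\qquad\cF(w)=\bP\mathcal G(w).
\]
The full Euler-Maxwell system is $\partial_tw+\cF(w)=0$, and $\cF'(0)=\cA_0$. By \eqref{moments}, for $w=\Psi(\phi)$ its fluid part reads
\begin{gather*}
\partial_t\rho+\nabla\cdot J=0,\qquad\partial_t\mathcal H+\nabla\cdot(HJ)+J\cdot E=0,\\
\partial_t((1+\rho)v)+\nabla\cdot(J\otimes v)+\nabla(nT_e)+(1+\rho)E+J\times B=0 .
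\end{gather*}
Insert the values of $\partial_t\rho$ and $\partial_tv$ given by \eqref{em}, and use \eqref{thermo}. The first two equations hold, and the left side of the third becomes $J\times(B-\nabla\times v)$. So every $\phi$ satisfying \eqref{con} obeys
\begin{equation}\label{reduce}
\cF(\Psi(\phi))=\Psi'(\phi)\big(A\phi-\cQ(\phi)\big),\qquad\cA_0\iota\phi=\iota A\phi .
\end{equation}

The viscous operator $\cD$ does not preserve irrotational or isentropic flows. The next lemma removes this defect by a corrector. Put $D=d_1\Pi_1+d_2\Pi_2$.

\begin{lemma}\label{aver}
There is a real Fourier multiplier $\cK$ with $|\cK(\xi)|\lesssim\jb\xi^2$ such that, for all $\phi$ satisfying \eqref{con}, $\cK\phi$ satisfies the Gauss laws and
\[
\cA_0\cK\phi-\cK A\phi=\iota D\phi-\cD\iota\phi .
\]
\end{lemma}

\begin{proof}
Fix $\xi\ne0$. The space of vectors $(\sa,\sfb,\sfc,E,B)$ is the orthogonal sum of three blocks. The longitudinal block consists of $\sa,\sfc$ and the components of $\sfb,E,B$ along $\xi$. The other two are transverse. In each of them $\sfb$ and $E$ are parallel to a vector $e\perp\xi$, and $B$ is parallel to $\xi\times e$.

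The skew-Hermitian matrix $\cA_0(\xi)$ preserves the blocks. So does $\cD(\xi)$, by \eqref{visc}. In the longitudinal block, $\cA_0$ exchanges the $\sfb$-component with its orthogonal complement. In a transverse block it does the same with the $E$-component. So $\cA_0$ has rank two on each block. By \eqref{reduce}, its nonzero eigenvalues there are $\pm i\Lambda_j$, with eigenvectors $\iota\phi$ such that $\phi=\Pi_\sigma\phi$. Half of $|\iota\phi|^2$ lies in the exchanged component.

For a longitudinal eigenvector, this and \eqref{con} give
\[
|v|=h_0\Lambda_1|E|,\qquad i\xi\sa+E=(1+\sa_0|\xi|^2)E,\qquad|\iota\phi|^2=2|v|^2/h_0 .
\]
For a transverse one, $|E|=\Lambda_2|v|$, $\sa=0$ and $|\iota\phi|^2=2|E|^2$. In both cases $\sfb=v/h_0$. Comparing \eqref{visc} with \eqref{dj}, we find $\jb{\cD\iota\phi,\iota\phi}=d_j|\iota\phi|^2$.

Thus $(d_j-\cD)\iota\phi$ lies in the same block and is orthogonal to $\iota\phi$. The other eigenvalues in the block are at distance at least $\omega$ from $i\Lambda_\sigma$. So the equation
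\[
(\cA_0-i\Lambda_\sigma)\cK\phi=(d_j-\cD)\iota\phi
\]
has a unique solution $\cK\phi\perp\iota\phi$ in the block, and $|\cK\phi|\lesssim\jb\xi^2|\phi|$. Extend $\cK$ by linearity. It is real by uniqueness. The vector $\iota\phi$ and all vectors in the range of $\bP\cA$ satisfy the Gauss laws. This range contains those of $\cA_0$ and $\cD$, so the last equation shows that $\cK\phi$ satisfies the Gauss laws too.
\end{proof}

\begin{proposition}\label{approx}
Under the assumptions of Theorem \ref{main}, there is an $X_a$ satisfying the hypotheses of Proposition \ref{stab} with $T=\infty$, $\varrho=\e$ and $C\delta$ in place of $\delta$. Moreover,
\[
\|X_a-\bX[\phi^\e]-g_I\|_{H^{\ell+1}}\lesssim\delta\e,\qquad g_I(0)=g_0,\qquad\|g_I\|_{H^{\ell+2}}\lesssim\|g_0\|_{H^{\ell+2}}e^{-ct/\e}.
\]
\end{proposition}

\begin{proof}
In this proof $\phi=\phi^\e$ and $G=G_{\e,1/\e}$. Let $w_a=(\pi_a,E_a,B_a)$, $m=m(\pi_a)$ and $L_a=L_{\pi_a}$, where
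\begin{equation}\label{corr}
\begin{gathered}
w_a=\Psi(\phi)+\e\cK\phi,\qquad g_1=-L_a^{-1}\big[\mathcal G(w_a)-\bfm'(w_a)\cF(w_a)\big],\\
g_2=-L^{-1}(I-\bP)(\partial_t+\cA)g_1,\qquad\tilde g=g_1+\e g_2 .
\end{gathered}
\end{equation}
The bracket lies in $\cN^\perp$, and its linear part is $\cT w_a$. The operator $L_a$ is invertible on $\cN^\perp\cap H^j_p$, as a small perturbation of $L$. The Gauss laws hold by \eqref{con} and Lemma \ref{aver}.

A direct computation with \eqref{reduce} gives $\Res[\bfm(w_a)+\e\tilde g]=\e\mathcal R$, where
\begin{equation}\label{RR}
\begin{aligned}
\mathcal R&=\bfm'(w_a)\mathcal R_0+\bP\cA g_1-\cV[w_a]\tilde g-2\Gamma(m,g_2)-\Gamma(\tilde g,\tilde g)+\e(\partial_t+\cA)g_2,\\
\mathcal R_0&=-\Psi'(\phi)\,\e^{-1}G\phi+\cK\partial_t\phi+\int_0^1\cF'\big(\Psi(\phi)+\tau\e\cK\phi\big)\cK\phi\,d\tau .
\end{aligned}
\end{equation}
Put $\lambda_*=\delta\jb t^{-101/100}+\delta\e e^{-c\e t}$. Fix any $j$, and let $N$ be large. By Proposition \ref{decay} and \eqref{dem}, $\phi$ and its first few time derivatives are $O(\delta e^{-c\e t})$ in $H^j$ and $O(\lambda_*)$ in $W^{j,\infty}$. By Sobolev's inequality, $w_a$, its time derivatives and $\tilde g$ are also $O(\lambda_*)$ in $\|\cdot\|_{j,\infty}$.

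Consequently, three kinds of terms in \eqref{RR} are $O(\lambda_*)$ in $H^{\ell+1}$:
\begin{enumerate}
\item[(a)] nonlinear terms, in which one factor is bounded in $L^\infty_x$ by $\lambda_*$;
\item[(b)] terms bounded by $\e$ times a Sobolev norm of $\phi$;
\item[(c)] the term $(D-\e^{-1}G)\phi$, whose symbol is $O(\e\jb\xi^4)$.
\end{enumerate}
Modulo such terms, $g_1=-L^{-1}\cT\iota\phi$, and hence $\bP\cA g_1=\cD\iota\phi$. Modulo the same terms,
\[
\mathcal R=-\iota D\phi-\cK A\phi+\cA_0\cK\phi+\cD\iota\phi,
\]
which vanishes by Lemma \ref{aver}. Thus $\|\mathcal R\|_{H^{\ell+1}}\lesssim\lambda_*$.

Define the initial layer by $\e\partial_tg_I+L_ag_I=\Gamma(g_I,g_I)$ and $g_I(0)=g_0$. This is an ordinary differential equation in the space of $\cN^\perp$-valued $H^{\ell+2}$ functions, where $e^{-\tau L}$ decays exponentially. Since $L_a-L$ and $g_0$ are small, Duhamel's formula gives the stated bound for $g_I$.

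Set $X_a=\bfm(w_a)+\e\tilde g+g_I$. The layer adds $\cA g_I-\cV[w_a]g_I-2\Gamma(\tilde g,g_I)$ to the residual, and this is $O(\delta e^{-ct/\e})$ in $H^{\ell+1}$. So \eqref{hyp} holds with $y_1=\e\tilde g$, $y_2=g_I$ and $\lambda=C(\lambda_*+\delta\e^{-1}e^{-ct/\e})$.
\end{proof}

\subsection{Appendix 3: Estimates of the Hilbert coefficients}
In this part $\e$ is a formal variable. Fix $0<\theta\le1/100$ and $T\ge1$, and put
\[
T_\theta=T^{1+\theta},\qquad\lambda_T(t)=\delta\jb t^{-101/100}+\delta/T_\theta .
\]
For a formal series $u=\sum\e^nu_n$ of functions on $[0,T]$, we write $u=O(\kappa)$ if
\[
\|\partial_t^iu_n(t)\|_{H^j}\lesssim\kappa(t)\,T_\theta^n
\]
uniformly in $T$. Here $i,j,n$ range up to any prescribed bound, provided that $N$ is large and $\delta$ is small. We write $u=O_\infty(\kappa)$ for the same bound in $\|\cdot\|_{j,\infty}$. Then
\[
O(\kappa)\subset O_\infty(\kappa),\qquad O_\infty(\kappa)\,O(\kappa')\subset O(\kappa\kappa'),\qquad\e\,O(\kappa)\subset O(\kappa/T_\theta).
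\]
Smooth functions act on series by Taylor expansion around the coefficient $u_0$. They preserve these classes if they vanish at the origin and $\kappa\lesssim\delta$.

\begin{proposition}\label{coef}
Assume \eqref{data} and $\|\bP X_n(0)\|_{H^N}\le\delta$. Then the Hilbert series $X^H=\sum\e^nX_n$ satisfies $X^H=O(\delta)$ and
\begin{equation}\label{coefb}
\bP X^H=O_\infty(\lambda_T),\qquad X^H-\bfm(\bP X^H)=\e\,O_\infty(\lambda_T).
\end{equation}
\end{proposition}

\begin{proof}
The function $\Theta$ of Lemma \ref{smooth} is even in $y$. So its Taylor series at $y=0$ can be written as $\sum_n\phi_nz(y)^n$. Each $T_\theta^{-n}\phi_n$ is a fixed linear combination of $\partial_y^i\Theta|_{y=0}$, $i\le2n$. The series $\phi=\sum\e^n\phi_n$ solves \eqref{dem} with $z=\e$ and $R=T^\theta$. By Lemma \ref{smooth}, and by this equation for the time derivatives, $\phi$ is both $O(\delta)$ and $O_\infty(\lambda_T)$.

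Define series $w_a$ and $\tilde g$ by \eqref{corr}, and put $X_a=\bfm(w_a)+\e\tilde g$. Both $w_a$ and $\tilde g$ are $O(\delta)$ and $O_\infty(\lambda_T)$. The identity \eqref{RR} holds for series. Its terms of kinds (a) and (b) are $O(\lambda_T)$ by the rules above. So is the term (c), since the symbol of $D-\e^{-1}G$ is now $O(d_j^{2+1/\theta}/T_\theta)$. Hence $\Res[X_a]=\e\mathcal R$ with $\mathcal R=O(\lambda_T)$.

The series $X^H$ and $X_a$ have the same leading coefficient. Write
\[
X^H=X_a+\e Y,\qquad Y=\bfm'(w_a)W+g,\qquad W=\bP Y,
\]
and let $Y_f$ be the kinetic component of $Y$. By \eqref{kernel}, the equation $\Res[X^H]=0$ is
\begin{equation}\label{Yeq}
\begin{aligned}
\e^{-1}L_ag={}&-(\partial_t+\cA)Y+\cV[X_a]Y_f+\cV[Y]f_a+\e\cV[Y]Y_f\\
&+\Gamma(Y_f,Y_f)+2\Gamma(\tilde g,Y_f)-\mathcal R .
\end{aligned}
\end{equation}
Its projection by $\bP$ is
\begin{equation}\label{PYeq}
\partial_tW+\cF'(w_a)W=\bP\big\{-\cA g+\cV[X_a]g+\e\cV[Y](\tilde g+Y_f)-\mathcal R\big\}.
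\end{equation}
We prove $Y=O(\delta)$ by induction on the order. Suppose that this holds up to order $n-1$, which is an empty condition for $n=0$. By \eqref{Yeq}, $g=O(\delta/T_\theta)$ up to order $n$. So the right side of \eqref{PYeq} is $O(\lambda_T)$ up to order $n$. The same is true of $(\cF'(w_a)-\cF'(\bP X_0))W$, whose coefficient of order $n$ involves only $W_0,\dots,W_{n-1}$. Hence
\[
\|\partial_t^i(\partial_tW_n+\cF'(\bP X_0)W_n)\|_{H^j}\lesssim\lambda_TT_\theta^n,\qquad\|W_n(0)\|_{H^j}\lesssim\delta .
\]
This linear system is symmetrized by the operator $S$ from Step 2 of Section \ref{s2}. Its coefficients differ from those of the skew-adjoint operator $\cA_0$ by $O(\lambda_T)$ in $W^{j,\infty}$. Since $\int_0^T\lambda_T\,dt\lesssim\delta$, Gr\"onwall's inequality gives $\|W_n\|_{H^j}\lesssim\delta T_\theta^n$. The time derivatives are bounded through the equation. Each step loses a fixed number of derivatives. This completes the induction, and it also constructs the coefficients.

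We have shown that $Y=O(\delta)$ and $g=O(\lambda_T)$. Hence $X^H=O(\delta)$ and $\bP X^H=w_a+\e W=O_\infty(\lambda_T)$. Finally,
\[
X^H-\bfm(\bP X^H)=\e(\tilde g+g)-\big[\bfm(w_a+\e W)-\bfm(w_a)-\e\bfm'(w_a)W\big].
\]
The bracket is $\e^2O(\delta)\subset\e\,O(\lambda_T)$, and \eqref{coefb} follows.
\end{proof}

\end{document}
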